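\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spf}{Spf}
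\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\J}{\mathfrak J}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\CC}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\HLT}{H_{\mathrm{LT}}}

\title{A short proof of the geometric realization of the local Langlands and Jacquet--Langlands correspondences in a partially ramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onishi has shown that the middle cohomology of certain explicit varieties realizes the local Langlands and Jacquet--Langlands correspondences for $\GL_n$, for parameters induced from a tame extension. We give a much shorter proof, which does not rely on the earlier unramified and totally ramified cases. The equation of the variety comes from one Schur complement, and its cohomology is controlled by one differencing identity.
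\end{abstract}

\section{Introduction}
Let $K$ be a non-archimedean local field, $W_K$ its Weil group, and $D$ the central division $K$-algebra of invariant $1/n$. The cohomology of the Lubin--Tate tower contains both the local Langlands correspondence $\rec_K$ for $\GL_n(K)$ and the Jacquet--Langlands correspondence $\JL$ \cite{Bo,HT}. One can try to locate a given representation in a small piece of the tower, whose reduction is an explicit variety.

Yoshida \cite{Yo} did this in depth zero. In positive depth, consider parameters induced from a character of a tame extension $L/K$ of degree $n$. Using Weinstein's description of the tower at infinite level \cite{We}, Boyarchenko--Weinstein \cite{BW} treated unramified $L$, while Imai--Tsushima \cite{IT} and Tokimoto \cite{To} treated totally ramified $L$. Takaya \cite{Ta2} has carried the unramified case over to local Shimura varieties. Mieda \cite{Mi} gave a general criterion for the cohomology of such a reduction to inject into that of the tower. Onishi \cite{On} found the varieties $X_m$ for arbitrary tame $L$, and used this criterion to prove the theorem below.

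Our aim is to simplify the proof. The varieties, the affinoids and the overall plan are those of \cite{On}. We replace its three main computations.

\paragraph{Outline of the paper and main results.}
Sections~\ref{sec:group}--\ref{sec:main} recall the subgroups $\J_{\GL}\subset\GL_n(K)$ and $\J_D\subset D^\times$, the variety $X_m$ with its component $X_m^0$, and the statement. Here $m\geq1$ is prime to the ramification index of $L/K$.

\begin{thm}[{\cite[Theorem 1.1]{On}}; see Theorem~\ref{thm:main}]
Let $\theta$ be a character of $L^\times$ trivial on $U_L^{m+1}$. The $\theta$-part $V_\theta$ of $H_c^{n-1}(X_m^0,\Ql)$ is nonzero exactly when $\theta|_{U_L^m}$ is regular. In that case it is an irreducible representation $\overline\pi_{\GL,\theta}^\vee\boxtimes\overline\pi_{D,\theta}$ of $L^\times\J_{\GL}\times L^\times\J_D$. The representations $\pi_{\GL,\theta}$ and $\pi_{D,\theta}$ compactly induced from $\overline\pi_{\GL,\theta}$ and $\overline\pi_{D,\theta}$ are irreducible, and
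\[
\JL(\pi_{\GL,\theta})\cong\pi_{D,\theta},\qquad
\rec_K(\pi_{\GL,\theta})\cong\Ind_{W_L}^{W_K}\theta\Big(\frac{n-1}2\Big).
\]
\end{thm}

In Section~\ref{sec:coh} we obtain everything we need about the cohomology from one identity, Lemma~\ref{lem:diff}. It replaces the appeals to \cite{To} and \cite{Tak} in \cite{On}, and the separate elimination argument for $m=1$. The method joins two known ideas: the computation of the absolute value of a Gauss sum, which also guides Takeuchi's work \cite{Tak}, and the passage to a quotient of $X\times X$, as in Deligne--Lusztig \cite{DL}.

In Section~\ref{sec:rep} we prove irreducibility by the classical arguments for minimal elements \cite{Ho,Ca}. No comparison with Yu's construction \cite{Yu}, or with its extension to $p=2$ \cite{Ta1}, is needed.

Section~\ref{sec:aff} contains the main simplification. As in \cite{BW,On}, the equation of $X_m$ is the leading term of a determinant of quasilogarithms. In \cite{On} this term is found by listing the dominant permutations and quoting the computations of \cite{BW,To}. We write the matrix in coordinates in which, at the CM point, it kills one vector and has unit determinant on a complement. The leading term is then read off from a $1\times1$ Schur complement. Section~\ref{sec:prf} concludes the proof.

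Apart from standard facts, we use three general results, stated in Section~\ref{subsec:NALT}: the description of the tower at infinite level, non-abelian Lubin--Tate theory, and Mieda's criterion. All three are also used in \cite{On}, and none concerns $X_m$. No result of \cite{On} is assumed. The explicit trace formulas that \cite{On} proves in addition to its main theorem are neither needed nor reproved here.

\paragraph{Notation.}
The residue field of $K$ is $\F_q$, of characteristic $p$. There is no restriction on $p$ or on the characteristic of $K$. We write $C$ for the completed algebraic closure of $K$, $K_r$ for the unramified extension of degree $r$, and $\Phi$ for the arithmetic Frobenius. Throughout,
\[
L=K_f(\varphi),\quad \varphi^e=\varpi,\quad p\nmid e,\quad n=ef>1,\quad Q=q^f,\quad \gcd(m,e)=1,\quad s=\lfloor m/2\rfloor,
\]
where $\varpi$ is a uniformizer of $K$. Put $U_L^m=1+\p_L^m$ and $U_L^{m,1}=U_L^m\cap\Ker N_{L/K}$. Reciprocity maps send uniformizers to geometric Frobenius elements. For $\sigma\in W_L$ we write $a_\sigma=\Art_L^{-1}(\sigma)=u_\sigma\varphi^{n_\sigma}$ with $u_\sigma\in\OO_L^\times$. A bar denotes reduction. Cohomology and representations have coefficients in $\Ql\cong\mathbb C$, where $l\ne p$.

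Fix a character $\Psi$ of $K$ that is trivial on $\p_K$ and induces a nontrivial character $\psi$ of $\F_q$. For $\lambda\in\F_Q$ put $\psi_\lambda(x)=\psi(\Tr_{\F_Q/\F_q}(\lambda x))$, and let $\widetilde\lambda$ be the Teichm\"uller lift.

\section{Notation on groups}\label{sec:group}
\subsection{Subgroups of $\GL_n(K)$ and $D^\times$}
Let $B$ be one of the following two algebras containing $L$.
\begin{itemize}
\item $B=\End_K(L)$. We identify it with $M_n(K)$ using the basis $\alpha_b\varphi^{e-i}$ ($1\le i\le e$), where $(\alpha_b)$ is an $\OO_K$-basis of $\OO_{K_f}$. For $i\in\Z/e$ and $j\in\Z/f$, let $s_{ij}$ act on the summand $K_f\varphi^{-i}$ of $L$ by $\alpha\varphi^{-i}\mapsto\Phi^j(\alpha)\varphi^{-i}$, and by zero on the other summands. Put $\PP^r=\bigoplus\p_L^rs_{ij}$ and $f_B=1$.
\item $B=D$, generated by $K_n$ and $\Pi$ with $\Pi^n=\varpi$ and $\Pi\zeta=\Phi(\zeta)\Pi$. We embed $L$ over $K_f$ by $\varphi=\Pi^f$. Put $\PP^r=\Pi^r\OO_D$ and $f_B=f$.
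\end{itemize}
In both cases the $\PP^r$ are the powers of the radical of a hereditary order normalized by $L^\times$, and $\varphi\PP^r=\PP^{r+f_B}$. The annihilator of $\PP^r$ under $\Psi(\Trd(xy))$ is $\PP^{1-r}$. Let $\CC$ be the orthogonal complement of $L$ for $\Trd(xy)$. The projection $\pr\colon B=L\oplus\CC\to L$ is given by
\[
e\pr\Big(\sum\gamma_{ij}s_{ij}\Big)=\sum_i\gamma_{i0},\qquad
e\pr\Big(\sum\zeta_r\Pi^r\Big)=\sum_r\Tr_{K_n/K_f}(\zeta_{fr})\varphi^r.
\]
Hence $\PP^r=(L\cap\PP^r)\oplus\CC^r$, where $\CC^r=\CC\cap\PP^r$.

Let $r_0=f_Bs$ for even $m$ and $r_0=f_Bs+1$ for odd $m$, and let $r_+=f_Bm+1-r_0$. Then $1\le r_0\le r_+\le f_Bm$ and $2r_0>f_B(m-1)$. We have compact open subgroups, normalized by $L^\times$,
\[
\J=1+\p_L^m+\CC^{r_0}\ \supset\ \J_+=1+\p_L^m+\CC^{r_+}.
\]
We write $\J=\J_{\GL}$ or $\J_D$; these are the groups $\J^m_{\GL}$ and $\J^m_D$ of \cite{On}. For $g\in\J$ put
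\[
\epsilon(g)=\overline{e\pr(g-1)\varphi^{-m}}\in\F_Q .
\]
This is a homomorphism on $\J_+$, and
\begin{equation}\label{eq:beta}
\psi_\lambda(\epsilon(g))=\Psi\big(\Trd(\beta(g-1))\big),\qquad\text{where }\beta=\widetilde\lambda\varphi^{-m}.
\end{equation}

\begin{lem}\label{lem:norm}
We have $\Nrd\J=N_{L/K}(U_L^m)$. The group $\epsilon(U_L^{m,1})$ is $\F_Q$ if $e>1$, and $\Ker\Tr_{\F_Q/\F_q}$ if $e=1$.
\end{lem}
\begin{proof}
By tameness, $N_{L/K}(U_L^r)=K\cap U_L^r$ for $r\geq1$. An element $x\in\CC^{r_0}$ has trace zero. The higher elementary symmetric functions of its eigenvalues have absolute value at most $|\varphi|^{2r_0/f_B}<|\varphi|^{m-1}$. So $\Nrd(1+x)\in K\cap U_L^m$, and the first claim follows from $\J=U_L^m(1+\CC^{r_0})$. If $e>1$, then $e\nmid m$, so $U_L^m$ and $U_L^{m+1}$ have the same norm group. If $e=1$, the norm induces the trace on $U_L^m/U_L^{m+1}$. This gives the second claim.
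\end{proof}

\subsection{Subgroups of $\GL_n(K)\times D^\times\times W_K$}
Let $\GG=\GL_n(K)\times D^\times\times W_K$, and let $\GG^1$ be the subgroup where $\det g=\Nrd(d)\Art_K^{-1}(\sigma)$. Put $\JJ=L^\times\J_{\GL}\times L^\times\J_D\times W_L$ and $\JJ^1=\JJ\cap\GG^1$. Every element of $\JJ$ is a product
\[
(b,1,1)\,(g,d,1)\,(a,a,1)\,(1,a_\sigma^{-1},\sigma),\qquad a,b\in L^\times,\ g\in\J_{\GL},\ d\in\J_D,\ \sigma\in W_L .
\]
The class of $b$ defines a homomorphism $\nu\colon\JJ\to L^\times/U_L^m$. Put
\[
J=\JJ^1\cap\Ker\nu .
\]
This group is generated by the elements $(a,a,1)$, $(1,a_\sigma^{-1},\sigma)$, and $(g,d,1)$ with $\det g=\Nrd d$. So it is the group $J^1_{m,s}$ of \cite{On}. It has finite index in $\JJ^1$, because $\nu(\JJ^1)\subset\OO_L^\times/U_L^m$. By Lemma~\ref{lem:norm}, the projection
\begin{equation}\label{eq:proj}
J\longrightarrow L^\times\J_{\GL}\times L^\times\J_D
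\end{equation}
is surjective. Its kernel consists of the $(1,1,\sigma)$ with $a_\sigma\in U_L^{m,1}$.

\section{Algebraic varieties over $\overline\F_q$}\label{sec:var}
For vectors $v=(v_i)_{i\in\Z/e}$ put
\[
(Fv)_i=v_i^q,\qquad (Tv)_i=v_{i+1},\qquad \langle v,v'\rangle=\sum_iv_iv'_i,\qquad \one=(1,\dots,1).
\]
Products of vectors are taken coordinatewise. Over $\overline\F_q$, let $E_0=\one^\perp\subset\A^e$ and $E_j=\A^e$ for $0<j<f$. Put $E=\prod_jE_j\cong\A^{n-1}$, with coordinates $y_j=(y_{ij})_i$ on $E_j$. The index $j$ is read modulo $f$. On $E_0$ the form $\langle\,,\rangle$ is nondegenerate, and $1-T$ and $1-T^m$ are invertible.

\begin{defn}\label{def:X}
Let $X_m\subset\A^1\times E$ be given by $z^Q-z=P(y)$. For even $m$,
\[
P=\big\langle(F^f-1)y_0,\,T^s(1-T)^{-1}(F^f-T)y_0\big\rangle+\sum_{0<k<f}\big\langle(F^f-1)y_k,\,T^sF^ky_{f-k}\big\rangle .
\]
For odd $m$,
\[
P=\big\langle y_0,\,T^{-s}(1-T)^{-1}y_0\big\rangle+\!\!\sum_{0=k_0<k_1<\dots<k_r<f}\!\!(-1)^{r-1}\Big\langle\prod_{a=1}^rF^{k_a}y_{k_a-k_{a-1}},\,T^s(F^f-T)y_{f-k_r}\Big\rangle ,
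\]
where $r$ runs over all positive integers if $m=1$, and $r=1$ if $m>1$. Let $X_m^0$ be the connected component of the origin.
\end{defn}

\begin{rem}
We check that this is the variety of \cite[Definition 3.1]{On}, where our $y_{ij}$ is called $y_{i,j+1}$ and $P$ is written $f_m+g_m$. In the determinants defining $g_m$, only the cycles $(0\,k_1\cdots k_r)$ contribute, and they give the sums above.

For $f_m$, put $\mathsf q_\mu(v)=\langle v,T^{-\mu}(1-T)^{-1}v\rangle$ on $E_0$. Then
\[
\mathsf q_0(v)=-\sum_{1\le i<j\le e}v_iv_j,\qquad \mathsf q_\mu(v)-\mathsf q_{\mu-1}(v)=\langle v,T^\mu v\rangle,\qquad \mathsf q_\mu=-\mathsf q_{-\mu-1}.
\]
For $0\le\mu<e$, the first two formulas give $v_iv_j$ the coefficient $-1+1_{j-i\le\mu}+1_{j-i\geq e-\mu}$ in $\mathsf q_\mu$. So the sum of $v_iv_j$ over the set of pairs $T(\mu)$ of \cite{On} is $-\mathsf q_\mu(v)$ if $\mu<e/2$, and $\mathsf q_\mu(v)$ otherwise. Thus $f_m=\mathsf q_s(y_0)$ for odd $m$. For even $m$ and $v=(F^f-1)y_0$, the two formulas for $f_m$ in \cite{On} become
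\[
-\mathsf q_s(v)+\langle v,T^sF^fy_0\rangle\qquad\text{and}\qquad \mathsf q_{-s}(v)+\langle v,T^sy_0\rangle .
\]
Both equal $\langle v,T^s(1-T)^{-1}(F^f-T)y_0\rangle$.
\end{rem}

\begin{defn}\label{def:action}
As in \cite[Section 3]{On}, the groups $\J_{\GL}\times\J_D$ and $J$ act on $X_m$ from the right, by the following substitutions. Coordinates not mentioned are fixed.
\begin{enumerate}
\item An element $g=1+\sum\gamma_{ij}\varphi^ss_{ij}$ of $\J_{\GL}$ acts by
\[
y_{ij}\mapsto y_{ij}+\overline\gamma_{ij},\qquad z\mapsto z+\epsilon(g)+\sum_{i,j}\overline\gamma_{ij}^{\,q^{-j}}y_{i-s,-j}.
\]
For odd $m$ all $\overline\gamma_{ij}$ vanish.
\item For $d\in\J_D$ write $d^{-1}=1+\sum_{j\geq0}\zeta_j\Pi^{fs+j}$ with Teichm\"uller coefficients. Put $b_j=(\overline\zeta_j^{\,Q^{i-1}})_i\in\Ker(F^f-T)$. For even $m$, $d$ acts by
\[
y_0\mapsto y_0+F^{-fs}b_0,\qquad z\mapsto z+\epsilon(d^{-1})+\langle F^{-fm}b_0,y_0\rangle .
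\]
For odd $m$ we have $\zeta_0=0$, and $d$ acts by
\[
y_j\mapsto y_j+F^{-fs-j}b_j\quad(0<j<f),\qquad z\mapsto z+\epsilon(d^{-1})+\sum_{0<k<f}\langle F^{-fm}b_{f-k},y_k\rangle .
\]
If $m=1$, one also adds $\sum_{0<k<j}F^{-j}(b_{j-k})y_k$ to $y_j$.
\item The element $(\varphi,\varphi,1)$ acts by $y_j\mapsto T^{-1}y_j$. For $u\in\OO_L^\times$, the element $(u,u,1)$ multiplies $y_j$ by $\overline u^{\,q^j-1}$ for even $m$, and by $\overline u^{\,1-q^{-j}}$ for odd $m$.
\item The element $(1,a_\sigma^{-1},\sigma)$ acts on $\overline\F_q$ by $a\mapsto a^{Q^{-n_\sigma}}$. For odd $m$, it also multiplies $y_0$ by $\overline u_\sigma^{(1-Q)/2}$ (which is $1$ if $p=2$), and $y_j$ by $\overline u_\sigma^{\,q^{-j}-1}$ for $0<j<f$.
\end{enumerate}
\end{defn}

Proposition~\ref{prop:action} shows, independently of Sections~\ref{sec:coh} and~\ref{sec:rep}, that these formulas do define actions. Theorem~\ref{thm:red} shows that $X_m^0$ is $J$-stable. The actions commute with translation of $z$ by $\F_Q$. If $g$ and $d$ lie in the groups $\J_+$, then $(g,d)$ acts as translation by $\epsilon(g)-\epsilon(d)$.

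\section{Main theorem}\label{sec:main}
For $\lambda\in\F_Q^\times$ put $\lambda_j=\lambda^{q^j}/\lambda$, which depends only on $j$ modulo $f$. We call $\lambda\in\F_Q$ \emph{regular} if $\lambda\neq0$ and $\lambda_j^e\ne1$ for $0<j<f$.

Let $\theta$ be a character of $L^\times$, viewed also as a character of $W_L$. Put
\[
V_\theta=\Hom_{U_L^{m,1}}\big(\theta,H_c^{n-1}(X_m^0)\big),
\]
where $U_L^{m,1}$ acts through the kernel of \eqref{eq:proj}. The group $J$ acts on $\theta$ through $W_L$, and on the cohomology, hence on $V_\theta$. This action factors through \eqref{eq:proj}.

\begin{thm}\label{thm:main}
Suppose that $\theta(u)=\Psi(\Tr_{L/K}(\widetilde\lambda\varphi^{-m}(u-1)))$ for $u\in U_L^m$, where $\lambda\in\F_Q$.
\begin{enumerate}
\item $V_\theta\ne0$ if and only if $\lambda$ is regular. In that case $V_\theta\cong\overline\pi_{\GL,\theta}^\vee\boxtimes\overline\pi_{D,\theta}$ for irreducible representations $\overline\pi_{\GL,\theta}$ of $L^\times\J_{\GL}$ and $\overline\pi_{D,\theta}$ of $L^\times\J_D$.
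\item For regular $\lambda$, the representations $\pi_{\GL,\theta}=\cInd_{L^\times\J_{\GL}}^{\GL_n(K)}\overline\pi_{\GL,\theta}$ and $\pi_{D,\theta}=\Ind_{L^\times\J_D}^{D^\times}\overline\pi_{D,\theta}$ are irreducible, and
\[
\JL(\pi_{\GL,\theta})\cong\pi_{D,\theta},\qquad\rec_K(\pi_{\GL,\theta})\cong\Ind_{W_L}^{W_K}\theta\Big(\frac{n-1}2\Big).
\]
\end{enumerate}
\end{thm}

\section{\'Etale cohomology}\label{sec:coh}
Put $N=n-1$. In this section we replace varieties by their perfections, which does not change cohomology and makes $F$ invertible. The map $X_m\to E$ is an $\F_Q$-torsor. Let $\QQ_\lambda$ be the $\psi_\lambda$-part of the direct image of $\Ql$. Then
\[
H_c^N(X_m)=\bigoplus_{\lambda\in\F_Q}H_\lambda,\qquad H_\lambda=H_c^N(E,\QQ_\lambda).
\]
Fix $\lambda\neq0$. For a function $G$, let $\LL(G)$ be the pullback by $\lambda G$ of the Artin--Schreier sheaf of $\psi$, so that $\QQ_\lambda=\LL(P)$. Write $G\doteq G'$ if $\LL(G)\cong\LL(G')$. This relation is additive, and
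\begin{equation}\label{eq:frob}
G\doteq\lambda_jG^{q^j}\qquad(j\in\Z).
\end{equation}

We give $E$ a group law $*$. For $m>1$ it is addition. For $m=1$ we use a variant of the unipotent group of \cite{BW}. Consider polynomials in $\tau$ with vector coefficients, subject to $\tau v=(Fv)\tau$ and $\tau^{f+1}=0$. To $y\in E$ attach $\mathbf y=1+\sum_{0<j<f}\tau^jy_j$. The law $*$ adds the components $y_0$ and multiplies the elements $\mathbf y$ modulo $\tau^f$.

By Definition~\ref{def:action}, the image of $\J_{\GL}\times\J_D$ in the automorphisms of $E$ is the group of left translations by the finite group
\[
A=\begin{cases}
\Ker(F^f-1\mid E)\oplus\Ker(F^f-T\mid E_0)&\text{for even $m$},\\
\prod_{0<j<f}\Ker(F^f-T\mid E_j)&\text{for odd $m$}.
\end{cases}
\]

\begin{lem}\label{lem:diff}
There are maps $\Lambda,R\colon E\to\A^N$, with $\Lambda$ a torsor under left translation by $A$, such that
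\[
P(y*h)-P(y)-P(h)\doteq\Lambda(y)\cdot R(h)\qquad\text{on }E\times E,
\]
where the dot is the standard scalar product. The zero set $\Sigma$ of $R$ is given by $h_0=0$ and, for $0<j<f$,
\[
(T^m-\lambda_j)F^jh_{f-j}=0\quad(m\text{ even}),\qquad (1-\lambda_jT^m)F^jh_j=0\quad(m\text{ odd}).
\]
\end{lem}
\begin{proof}
Put $\Theta=T^{-s}(1-T^m)(1-T)^{-1}$, an automorphism of $E_0$. The transpose of $T$ is $T^{-1}$. By \eqref{eq:frob}, for vectors $v,v'$,
\begin{align*}
\langle(F^f-1)v',F^{f-j}v\rangle&\doteq-\lambda_j\langle(F^f-1)v,F^jv'\rangle,\\
\langle(F^f-T)v',F^{f-j}v\rangle&\doteq-\lambda_j\langle(F^f-T)v,TF^jv'\rangle .
\end{align*}
For $m>1$, each term of $P$ contributes two cross terms to $P(y+h)-P(y)-P(h)$. We use these formulas, with $0<j\le f$, to move the operators $F^f-1$ and $F^f-T$ from $h$ to $y$. For even $m$ the result is
\[
\big\langle\Theta(F^f-1)(F^f-T)y_0,\,F^fh_0\big\rangle+\sum_{0<j<f}\big\langle(F^f-1)y_j,\,T^{-s}(T^m-\lambda_j)F^jh_{f-j}\big\rangle ,
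\]
and for odd $m>1$ it is
\[
\langle\Theta y_0,h_0\rangle+\sum_{0<j<f}\big\langle(F^f-T)y_{f-j},\,T^{-s}(1-\lambda_jT^m)F^jh_j\big\rangle .
\]
The left entries define $\Lambda$ and the right entries define $R$. The map $\Lambda$ is an isogeny with kernel $A$. Here, for even $m$, we use that the commuting operators $F^f-1$ and $F^f-T$ differ by an automorphism of $E_0$.

Let $m=1$. The variable $y_0$ contributes $\langle\Theta y_0,h_0\rangle$ as before. Define
\[
\tr\Big(\sum v_j\tau^j\Big)=\langle v_f,\one\rangle,\qquad \phi(v\tau^j)=(F^{-f}Tv)\tau^j,\qquad \rho(v\tau^j)=\lambda_j(Tv)\tau^j .
\]
Then $\phi$ is a ring automorphism, and \eqref{eq:frob} gives $\tr(\mathbf a\,\phi(\mathbf b))\doteq\tr(\rho(\mathbf b)\mathbf a)$ for all $\mathbf a,\mathbf b$. Expanding $\mathbf y^{-1}$ as a geometric series in $\mathbf y^{-1}\phi(\mathbf y)=1+\mathbf y^{-1}(\phi(\mathbf y)-\mathbf y)$ shows that the remaining part of $P$ is $G(\mathbf y)=\tr(\mathbf y^{-1}\phi(\mathbf y))$. Up to $\doteq$, the function $G$ is unchanged on multiplying $\mathbf y$ by $1+v\tau^f$. Write $\mathbf y^{-1}\phi(\mathbf y)=1+\mathbf a$. Then
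\[
G(\mathbf{yh})-G(\mathbf y)-G(\mathbf h)=\tr\big(\mathbf h^{-1}\mathbf a\,\phi(\mathbf h)\big)-\tr\mathbf a\doteq\tr\big((\rho(\mathbf h)\mathbf h^{-1}-1)\,\mathbf a\big).
\]
The last expression is the scalar product of the coefficients of $\tau,\dots,\tau^{f-1}$ in its two factors, after reordering those of $\mathbf a$ and applying powers of $F$ to them. This defines $R$ and $\Lambda$. Since $\phi^{-1}$ is a Frobenius endomorphism with fixed group $A$, Lang's theorem shows that $\Lambda$ is an $A$-torsor. Finally, $R(h)=0$ means $h_0=0$ and $\rho(\mathbf h)=\mathbf h$.
\end{proof}

The eigenvalues of $T^m$ are all the $e$-th roots of unity. Hence $\Sigma=0$ if $\lambda$ is regular, and otherwise $\Sigma$ contains a line in some $E_j$.

\begin{prop}\label{prop:coh}
Let $\lambda\in\F_Q$.
\begin{enumerate}
\item If $\lambda$ is not regular, then $H_\lambda=0$.
\item If $\lambda$ is regular, then $(H_{-\lambda}\otimes H_\lambda)^{\J_{\GL}\times\J_D}$ has dimension one, and the cup product is nonzero on it.
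\item If $\QQ_\lambda$ is constant and $\lambda\ne0$, then $e=1$ and $\lambda\in\F_q$.
\end{enumerate}
\end{prop}
\begin{proof}
Recall that a local system on $\A^r$ has no compactly supported cohomology in degrees below $r$. We have $H_0=0$ because $N>0$, so assume $\lambda\ne0$.

(i) Choose a line $I\subset\Sigma\cap E_j$ and a linear form on $E_j$ that is nonzero on $I$. Let $E'\subset E$ be its kernel. Write $p_Y(\mathsf t)$ for the Poincar\'e polynomial of $H_c^*(Y,\QQ_\lambda)$. On $E\times I$ we have $P(y*h)\doteq P(y)+P(h)$. The automorphism $(y,h)\mapsto(y*h,h)$ of $E\times I$ therefore gives $p_Ep_I=\mathsf t^2p_E$. The isomorphism $*\colon E'\times I\to E$ gives $p_E=p_{E'}p_I$. So $p_E$ is $0$ or $\mathsf t^2p_{E'}$, and in either case it is divisible by $\mathsf t^{N+1}$.

(ii) An element of $\J_{\GL}\times\J_D$ that acts trivially on $E$ acts on $X_m$ through $\F_Q$, hence trivially on $\QQ_{-\lambda}\boxtimes\QQ_\lambda$. So this sheaf descends to a sheaf $\mathcal F$ along the $A$-torsor
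\[
E\times E\to\A^N\times E,\qquad (y,\,y*h)\mapsto(a,h)=(\Lambda(y),h).
\]
By Lemma~\ref{lem:diff}, the sheaves $\mathcal F$ and $\LL(a\cdot R(h)+P(h))$ have isomorphic pullbacks. They thus differ by the local system attached to a character of $A$, which is pulled back from $\A^N$. Both sheaves are constant along $h=0$, so they are isomorphic.

The compactly supported cohomology of $\mathcal F$ on the fibre over $h$ therefore vanishes unless $R(h)=0$. This gives
\begin{equation}\label{eq:inv}
\big(H_c^*(E,\QQ_{-\lambda})\otimes H_c^*(E,\QQ_\lambda)\big)^A=H_c^*(\A^N\times E,\mathcal F)\xrightarrow{\ \sim\ }H_c^*(\A^N\times\Sigma,\mathcal F).
\end{equation}
In degree $2N$ the left side is $(H_{-\lambda}\otimes H_\lambda)^A$. If $\Sigma=0$, the right side in that degree is the line $H_c^{2N}(\A^N)$. The map is then restriction to the diagonal of $E\times E$, which is the cup product.

(iii) If $\QQ_\lambda$ is constant, then so is $\mathcal F$, again by restriction to $h=0$. So \eqref{eq:inv} is nonzero in degree $4N$, which forces $\Sigma=E$. Then $E_0=0$, so $e=1$ and $f>1$, and $\lambda_1=1$.
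\end{proof}

The group $\F_Q$ permutes the components of $X_m$ transitively. The stabilizer of $X_m^0$ is the common kernel of the $\psi_\lambda$ for which $\QQ_\lambda$ is constant. So (iii) has the following consequence.

\begin{cor}\label{cor:comp}
If $e>1$, then $X_m$ is connected. If $e=1$, it has at most $q$ components, and if it has exactly $q$, the stabilizer of $X_m^0$ in $\F_Q$ is $\Ker\Tr_{\F_Q/\F_q}$.
\end{cor}

\section{Representation theory}\label{sec:rep}
Let $\lambda$ be regular and $\beta=\widetilde\lambda\varphi^{-m}$. The images of $\beta$ under the $n$ embeddings of $L$ are the elements $\widetilde\lambda^{q^j}\zeta^{-m}\varphi^{-m}$ with $\zeta^e=1$. They are distinct, so the centralizer of $\beta$ in $B$ is $L$. The eigenvalues of conjugation by $\beta$ on $\CC$ are their ratios, which are nontrivial roots of unity of order prime to $p$. Hence $x\mapsto x-\beta^{-1}x\beta$ has unit determinant on $\CC$. As it preserves each lattice $\CC^r$,
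\begin{equation}\label{eq:ad}
x\mapsto x-\beta^{-1}x\beta\ \text{ is bijective on $\CC^r$ for every $r$.}
\end{equation}

\begin{lem}\label{lem:unique}
Up to isomorphism, $\J$ has at most one irreducible smooth representation on which $\J_+$ acts by the character $\psi_\lambda\circ\epsilon$.
\end{lem}
\begin{proof}
It suffices to show that the trace of such a representation vanishes outside $\J_+$. Modulo $U_L^m$, an element outside $\J_+$ is $1+x$ with $x\in\CC^r\setminus\CC^{r+1}$ and $r_0\le r<r_+$. Let $w\in\CC^{f_Bm-r}\subset\CC^{r_0}$. The commutator of $1+x$ and $1+w$ is congruent to $1+xw-wx$ modulo $\PP^{f_Bm+1}$. It lies in $\J_+$, and by \eqref{eq:beta} it acts by the scalar $\Psi(\Trd((\beta x-x\beta)w))$. By \eqref{eq:ad} we have $\beta x-x\beta\notin\CC^{r+1-f_Bm}$, so this scalar differs from $1$ for some $w$. Hence the trace of $1+x$ is zero.
\end{proof}

\begin{cor}\label{cor:irr}
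For regular $\lambda$, the representation $H_\lambda$ of $\J_{\GL}\times\J_D$ is irreducible. The natural map $H_c^{n-1}(X_m^0)\to H^{n-1}(X_m^0)$ is bijective.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:unique}, $H_\lambda$ is a multiple of one irreducible representation, and $H_{-\lambda}$ is a multiple of its dual. By Proposition~\ref{prop:coh}(ii), both multiplicities are one and the cup product pairs the two spaces perfectly. By Proposition~\ref{prop:coh}(i), the cup product on $H_c^{n-1}(X_m)$ is therefore perfect. The second claim follows by Poincar\'e duality.
\end{proof}

\begin{prop}\label{prop:ind}
Let $\overline\pi$ be an irreducible smooth representation of $L^\times\J$ on which $\J_+$ acts by $\psi_\lambda\circ\epsilon$. Then $\cInd_{L^\times\J}^{B^\times}\overline\pi$ is irreducible and supercuspidal.
\end{prop}
\begin{proof}
By the usual criterion \cite[Section 1]{Ca}, it suffices to show that any $g\in B^\times$ intertwining $\overline\pi$ lies in $L^\times\J$. Put $\mathfrak j=\J_+-1$. Such a $g$ intertwines the character \eqref{eq:beta} of $\J_+$, so $g^{-1}\beta g-\beta$ annihilates $\mathfrak j\cap g^{-1}\mathfrak jg$. Hence the set
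\[
\beta+\mathfrak j^\perp=\beta+\p_L^{1-m}+\CC^{1-r_+}=\beta(U_L^1+\CC^{r_0})
\]
meets its conjugate by $g$.

Let $u\in U_L^1$ and $x,w\in\CC^r$ with $r\geq r_0$. Then
\[
(1+w)^{-1}\beta(u+x)(1+w)\in\beta\big(u+x+w-\beta^{-1}w\beta+\PP^{r+1}\big).
\]
By \eqref{eq:ad} we can choose $w$ to cancel $x$. Iterating, every element of $\beta+\mathfrak j^\perp$ is $\J$-conjugate into $\beta U_L^1$. After changing $g$ within $\J g\J$, we thus have $g^{-1}\beta ug=\beta u'$ with $u,u'\in U_L^1$. Now
\[
\beta=\lim_{r\to\infty}\varpi^{m(M-1)/e}(\beta u)^M,\qquad M=p^{r!},
\]
and likewise for $u'$. So $g$ commutes with $\beta$, and $g\in L^\times$.
\end{proof}

\section{Affinoids of the Lubin--Tate space}\label{sec:aff}
\subsection{Non-abelian Lubin--Tate theory}\label{subsec:NALT}
We first recall the space at infinite level from \cite[Section 2]{We} and \cite[Section 2]{BW}. Let $H$ be the formal $\OO_K$-module with logarithm $\sum_{i\geq0}\varpi^{-i}X^{q^{ni}}$. Its universal cover $\widetilde H=\varprojlim_{[\varpi]}H$ depends only on the reduction of $H$. The map $(x_0,x_1,\dots)\mapsto X=\lim x_i^{q^{ni}}$ identifies its points with topologically nilpotent elements $X$ equipped with compatible $q$-power roots.

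The algebra $D$ acts on $\widetilde H$, with $[\Pi]X=X^q$ and $[\zeta]X=\zeta X$ for Teichm\"uller $\zeta$. \emph{Sums of points of a universal cover always refer to its group law.} Products are ordinary products of systems of roots. The function
\[
\log X=\sum_{i\in\Z}\varpi^{-i}X^{q^{ni}}
\]
is $K_n$-linear on $\widetilde H$. The height one module $\wedge H$ has a universal cover of the same kind, with an additive function $\log_\wedge X=\sum_{i\in\Z}\pm\varpi^{-i}X^{q^i}$ that vanishes on the Tate module. There is a determinant morphism $\delta\colon\widetilde H^n\to\widetilde{\wedge H}$ with
\begin{equation}\label{eq:delta}
\log_\wedge\delta(x_1,\dots,x_n)=\det\big(\log[\Pi^{a-1}]x_b\big)_{1\le a,b\le n}.
\end{equation}

We work over $\OO_C$ and write $\widetilde H^n=\Hom_K(L,\widetilde H)$. The group $\GG$ acts on it from the right. The pair $(g,d)$ sends $x$ to $[d^{-1}]xg$. An element $\sigma\in W_K$ acts naturally on $\OO_C$ and raises the $n$ coordinates to the power $q^{-v_K(\Art_K^{-1}\sigma)}$.

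Let $t$ be a generator of the Tate module of $\wedge H$. By Weinstein's theorem, $\MM_t=\delta^{-1}(t)$ is the formal model of the geometric component indexed by $t$ of the Lubin--Tate space at infinite level. It is stable under $\GG^1$. A lift to $\OO_C$ of the reduction of $H$, with a basis of its Tate module, gives a point of one of the $\MM_t$.

Let $\HLT'$ be the direct limit of $H_c^{n-1}$ over the finite levels of this component. Let $\HLT$ be the same limit for the whole tower modulo $\varpi^\Z\subset D^\times$. Giving $W_K$ the discrete topology, we have \cite[Section 4]{Mi}
\begin{equation}\label{eq:HLT}
\HLT\cong\Ind_{\GG^1}^{\GG/\varpi^\Z}\HLT'.
\end{equation}

\begin{thm}[\cite{Bo,HT,Mi0}]\label{thm:NALT}
Let $\pi$ be an irreducible supercuspidal representation of $\GL_n(K)$ on which $\varpi$ acts trivially. The $\pi^\vee$-isotypic part of $\HLT$ is $\pi^\vee\boxtimes\JL(\pi)\boxtimes\rec_K(\pi)(\frac{1-n}2)$.
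\end{thm}

\begin{thm}[{\cite[Corollary 4.6]{Mi}}]\label{thm:Mieda}
Let $U$ be a rational subset of the adic space of $\MM_t$, contained in the generic fibre. Suppose that $U$ is $J$-stable and is disjoint from its translates by $\JJ^1\setminus J$. Suppose that $U$ has a flat affine formal model with $J$-action, whose reduction is equivariantly the perfection of a smooth equidimensional affine variety $Y$. If $H_c^{n-1}(Y)\to H^{n-1}(Y)$ is bijective, there is a $\JJ^1$-equivariant injection $\Ind_J^{\JJ^1}H_c^{n-1}(Y)\to\HLT'$.
\end{thm}

\subsection{Affinoids}
Through $L\subset D$, the reduction of $H$ is a formal $\OO_L$-module over $\F_Q$ with $[\varphi](X)=X^Q$. Lift it to a formal $\OO_L$-module over $\OO_L$. This is a Lubin--Tate module for $\varphi$. Choose a generator $(t_1,t_2,\dots)$ of its $\varphi$-adic Tate module, and put $\xi=\lim t_{i+1}^{Q^i}\in\widetilde H(\OO_C)$.

Since $[\varphi](X)=X^Q+\varphi X(1+\cdots)$, the ratios $-t_1^{Q-1}/\varphi$ and $t_{i+1}^Q/t_i$ reduce to $1$. Together with Lubin--Tate theory, this gives
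\begin{equation}\label{eq:xi}
\overline{\xi^{Q-1}/\varphi}=-1,\qquad \sigma(\xi)=[u_\sigma]\xi\quad(\sigma\in W_L).
\end{equation}
The corresponding CM point is $x_\xi\colon a\mapsto[a\varphi^{1-e}]\xi$. We take $t=\delta(x_\xi)$.

Since $(\Phi^j\alpha_b)\in\GL_f(\OO_{K_f})$, we can define coordinates $x_{ij}\in\widetilde H$, for $i\in\Z/e$ and $j\in\Z/f$, by
\begin{equation}\label{eq:coord}
x(\alpha\varphi^{e-i})=[\varphi^{1-i}]\sum_j[\Phi^j\alpha]x_{ij}\qquad(\alpha\in K_f,\ i\in\Z).
\end{equation}
Put $x_j=(x_{ij})_i$ and $Z(x)=\sum_ix_{i0}$. The point $x_\xi$ has $x_0=\xi\one$ and $x_j=0$ for $j\neq0$.

Write $x=x_\xi+w$ and $\eta=\xi^{(1+Q)/2}$. (For $p=2$, use the given roots of $\xi$.) Introduce $z$ and $y_j$ by $Z(w)=[\varphi^m](\xi z)$ and
\begin{equation}\label{eq:disc}
w_j=\begin{cases}
[\varphi^s](\xi y_j)&\text{for even $m$},\\
[\varphi^s](\eta y_0)&\text{for odd $m$ and $j=0$},\\
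[\varphi^s\Pi^j](\xi y_j)&\text{for odd $m$ and $0<j<f$}.
\end{cases}
\end{equation}
The conditions $|z|\le1$ and $|y_{ij}|\le1$ for $(i,j)\ne(1,0)$ define a rational subset of the adic space of $\widetilde H^n$. It is a polydisc centred at $x_\xi$, with formal model
\[
\DD=\Spf S,\qquad S=\OO_C\big\langle z^{q^{-\infty}},\,y_{ij}^{q^{-\infty}}:(i,j)\ne(1,0)\big\rangle .
\]
Let $U$ be its intersection with $\MM_t$. This is the affinoid of \cite{On}. Let $\|\cdot\|$ be the Gauss norm on $S$, which is multiplicative.

The next approximation principle is used in \cite{To}, where it is credited to Mieda.

\begin{lem}\label{lem:sum}
Let $0\neq c\in\widetilde H(\OO_C)$. The points $X\in\widetilde H(S)$ with $\|X\|\le|c|$ form an $\OO_D$-submodule. On it, $X\mapsto\overline{X/c}$ is additive and turns $[d]$ into multiplication by $\overline d$. The same holds with $S$ replaced by the valuation ring of a complete extension of $C$.
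\end{lem}
\begin{proof}
The sum of $X$ and $X'$ is $\lim_i(X^{q^{-ni}}+_HX'^{q^{-ni}})^{q^{ni}}$, and $+_H$ is ordinary addition up to terms of degree at least two. So each term of the sequence, divided by $c$, lies in $S$ and reduces to $\overline{X/c}+\overline{X'/c}$. The assertion on $[d]$ follows by expanding $d=\sum\zeta_r\Pi^r$.
\end{proof}

By the lemma, the remaining coordinate $y_{10}$ lies in $S$, and $\sum_iy_{i0}$ reduces to zero. So the reduction of $\DD$ is the perfection of $\A^1\times E$.

\subsection{The determinant}
For $c\in C^\times$, we write $G\approx c\,G'$ if $G/c$ has entries in $S$ and has the same reduction as $G'$.

\begin{prop}\label{prop:det}
On $\DD$ we have $\log_\wedge\delta\approx c\,(z^Q-z-P)$ for a constant $c$ with $|c|=|\varpi|^{1/(q-1)+m/e}$.
\end{prop}
\begin{proof}
\emph{Step 1: the matrix.} For $v\in\widetilde H^e$ and $k\in\Z$ define the $e\times e$ matrix
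\[
\Omega_k(v)=\sum_{a\in\Z}(\varphi T)^{-a}\diag(F^{fa+k}v).
\]
Its $(r,i)$ entry is $\varphi^{i-r}\log[\Pi^{f(r-i)+k}]v_i$, so it is additive in $v$. Clearly
\begin{equation}\label{eq:shift}
\Omega_k([\Pi]v)=\Omega_{k+1}(v),\qquad\Omega_{k+f}(v)=\varphi T\,\Omega_k(v).
\end{equation}
Let $\Omega$ be the block matrix $(\Omega_k(x_{k'-k}))_{0\le k,k'<f}$. By \eqref{eq:coord}, for $1\le r,i\le e$,
\[
\log[\Pi^{f(r-1)+k}]x(\alpha\varphi^{e-i})=\varphi^{r-i}\sum_{k'}\Omega_k(x_{k'-k})_{ri}\,\Phi^{k'}(\alpha).
\]
So by \eqref{eq:delta}, $\log_\wedge\delta$ is $\det\Omega$ times a constant unit.

By \eqref{eq:xi}, the largest terms of $\sum_a\varphi^{-a}\xi^{bQ^a}$ are those with $a=0,1$ if $b=1$, and the one with $a=0$ if $1<b<Q$. Hence, for a vector $v$ over $S$ with compatible roots,
\begin{equation}\label{eq:est}
\begin{gathered}
\Omega_0(\xi v)\approx\xi\big(\diag v-T^{-1}\diag F^fv\big),\qquad \Omega_0(\eta v)\approx\eta\diag v,\\
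\Omega_k(\xi v)\approx\xi^{q^k}\diag F^kv\qquad(0<k<f).
\end{gathered}
\end{equation}

\emph{Step 2: the CM point.} At $x_\xi$ the matrix $\Omega$ is block diagonal, and its blocks are polynomials in $T$. By \eqref{eq:est}, block $0$ is $\approx\xi(1-T^{-1})$ and block $k>0$ is $\approx\xi^{q^k}\cdot1$. Split block $0$ into the line spanned by $\one$ and $\one^\perp$; this is an integral splitting since $p\nmid e$. Then $\Omega(x_\xi)$ is invertible on $\one^\perp$ and on the other blocks. But it is singular, because $\log_\wedge t=0$. So $\Omega(x_\xi)$ and its transpose kill the vector $\one$ of block $0$.

\emph{Step 3: the Schur complement.} For even $m$, divide block row $k$ of $\Omega$ by $\xi^{q^k}$, for each $k$. For odd $m$, divide block column $k$ instead. This divides the determinant by a constant of absolute value $|\xi|^{e(Q-1)/(q-1)}=|\varpi|^{1/(q-1)}$. For odd $m$, we also multiply the rows belonging to $\one^\perp$ by $\eta/\xi$ and divide the corresponding columns by $\eta/\xi$. Call the result $\Omega'$.

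Let $M$ be the part of $\Omega'$ on the complement of $\one$, which consists of $\one^\perp$ and the blocks $k>0$. Let $\mathbf r$ and $\mathbf c$ be the projections of ${}^t\Omega'\one$ and $\Omega'\one$ to this complement, and put $\omega=\langle\one,\Omega'\one\rangle$. We shall see that $M$ is invertible over $S$. Then
\[
e\det\Omega'=\det M\cdot\big(\omega-\langle\mathbf r,M^{-1}\mathbf c\rangle\big).
\]
By Step 2, only $w$ contributes to $\omega$, $\mathbf r$ and $\mathbf c$. The function $X\mapsto\sum_a\varphi^{-a}X^{Q^a}$ is additive on $\widetilde H$, so
\[
\omega=\xi^{-1}\sum_a\varphi^{-a}Z(w)^{Q^a}\approx\varphi^m(z-z^Q).
\]
It remains to show that $\det\overline M$ is a nonzero constant and that $\langle\mathbf r,M^{-1}\mathbf c\rangle\approx-\varphi^mP$. Both follow from \eqref{eq:disc}, \eqref{eq:shift} and \eqref{eq:est}, as follows.

For even $m$, we have $\overline M=(1-T^{-1})\oplus1$ and
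\[
\mathbf r_k\approx-\varphi^s(F^f-1)y_k,\qquad \mathbf c_0\approx\varphi^sT^s(1-T^{-1}F^f)y_0,\qquad \mathbf c_k\approx\varphi^sT^sF^ky_{f-k}\quad(k>0).
\]
This gives $-\varphi^mP$, since $(1-T^{-1})^{-1}(1-T^{-1}F^f)=(1-T)^{-1}(F^f-T)$.

For odd $m$, consider the blocks $(k,k')$ before the rescaling by $\eta/\xi$.
\begin{itemize}
\item For $k<k'$ the block is $\approx\varphi^sT^s\diag F^{k'}y_{k'-k}$.
\item For $k>k'$ it is $(\varphi T)^{s+1}\Omega_{k'}(\xi y_{f+k'-k})/\xi^{q^{k'}}$, of norm at most $|\varphi|^{s+1}$.
\item For $k=k'$ the contribution of $w$ has norm less than $1$, since $\|w_0\|<|\xi|$. For $k=0$ this contribution is $\approx(\eta/\xi)\varphi^sT^s\diag y_0$.
\end{itemize}
Since $(\eta/\xi)^2=\xi^{Q-1}\approx-\varphi$, after rescaling we get
\[
\mathbf r_k\approx\varphi^sF^ky_k,\qquad \mathbf c_0\approx-\varphi^{s+1}T^sy_0,\qquad \mathbf c_k\approx-\varphi^{s+1}T^s(F^f-T)y_{f-k}\quad(k>0),
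\]
and $\overline M=(1-T^{-1})\oplus(1+\mathsf N)$. If $m>1$, then $\mathsf N=0$. If $m=1$, then $\mathsf N$ is strictly upper triangular, with blocks $\diag F^{k'}y_{k'-k}$ for $0<k<k'$. Expanding $(1+\mathsf N)^{-1}=\sum_{r\geq1}(-\mathsf N)^{r-1}$ gives $-\varphi^mP$ term by term.
\end{proof}

\subsection{Group action on the reduction}
\begin{prop}\label{prop:action}
The group $\Ker\nu$ acts on $\DD$. On the reduction it preserves $X_m$ and acts by the formulas of Definition~\ref{def:action}. The translates of $U$ by $\JJ^1\setminus J$ are disjoint from $U$.
\end{prop}
\begin{proof}
For $\alpha\in K_f$ and $\zeta\in K_n$, formula \eqref{eq:coord} gives
\begin{equation}\label{eq:act}
(x\,\alpha\varphi^rs_{ij})_{i,j+k}=[\Phi^k(\alpha)\varphi^r]x_{i-r,k},\qquad
([\zeta\Pi^r]x)_{i,r+k}=[\Phi^{f(i-1)}(\zeta)\Pi^r]x_{ik}.
\end{equation}
In the first formula, the coordinates with first index other than $i$ vanish. In particular, $Z(xa)=[a]Z(x)=Z([a]x)$ for $a\in L$. Also $Z(x_\xi b)=[e\pr b]\xi$ for $b\in M_n(K)$, and $Z([b]x_\xi)=[e\pr b]\xi$ for $b\in D$.

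Say that $X$ has \emph{level} at least $\rho$ if $\|X\|\le|\xi|^{q^\rho}$. The operator $[\Pi]$ raises the level by one. The polydisc is the locus where $Z(w)$ has level at least $fm$ and $w_j$ has level at least $\rho_j$. Here $\rho_j=fs$ for even $m$. For odd $m$, we have $fs<\rho_0<fs+f$, and $\rho_j=fs+j$ for $0<j<f$. In all cases $\rho_j<fm$. By Lemma~\ref{lem:sum}, we may compute term by term and discard terms of higher level than required.

(i) For $g=1+b$, we add $x_\xi b+wb$ to $w$. Since $(x_\xi b)_{ij}=[\gamma_{ij}\varphi^s]\xi$, the first summand gives the constants $\overline\gamma_{ij}$ and $\epsilon(g)$. The coordinates of $wb$ have level at least $fm$, and higher level for odd $m$. So they affect only $z$, and by \eqref{eq:act} they add $\sum\overline\gamma_{ij}^{\,q^{-j}}y_{i-s,-j}$ to it.

(ii) For $d^{-1}=1+b$, we add $[b]x_\xi+[b]w$. The first summand adds $\epsilon(d^{-1})$ to $z$. Consider the term $\zeta_j\Pi^{fs+j}$ of $b$. Applied to $x_\xi$, it contributes to $w_j$ in level $fs+j\geq\rho_j$. Equality holds only for $j=0$ ($m$ even) or $0<j<f$ ($m$ odd), and then $F^{-fs-j}b_j$ is added to $y_j$. Applied to $w_k$ with $0\le k<f$, it contributes to $w_{j+k}$ in level $fs+j+\rho_k$.
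\begin{itemize}
\item If $f\mid j+k$, this level is at least $fm$. Equality holds only for $j=k=0$ ($m$ even), or for $j+k=f$ and $k>0$ ($m$ odd). Then $\langle F^{-fm}b_j,y_k\rangle$ is added to $z$.
\item Otherwise the level exceeds $\rho_{j+k}$, except when $m=1$, $k>0$ and $j+k<f$. In that case it equals $\rho_{j+k}$, and $F^{-j-k}(b_j)y_k$ is added to $y_{j+k}$.
\end{itemize}

(iii) The element $(a,a,1)$ fixes $x_\xi$ and $Z$. By \eqref{eq:act}, it sends $w_{ij}$ to $w_{i-1,j}$ if $a=\varphi$, and to $[a^{q^j-1}]w_{ij}$ if $a$ is a Teichm\"uller unit. If $a\in U_L^1$, it changes $w_{ij}$ by terms of level at least $f+\min_k\rho_k>\rho_j$.

(iv) The element $(1,a_\sigma^{-1},\sigma)$ acts $\sigma$-semilinearly. It sends $x_{ij}$ to $[u_\sigma]x_{ij}$, since the operators in \eqref{eq:coord} are defined over $\F_Q$. By \eqref{eq:xi}, it sends $w_{ij}$ to $[u_\sigma]w_{ij}$. The formulas follow from $\sigma(\xi)\approx\xi\,\overline u_\sigma$ and $\sigma(\eta)\approx\eta\,\overline u_\sigma^{(1+Q)/2}$.

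These elements generate $\Ker\nu$, so this group acts on $\DD$ as claimed. Every element of $\GG$ multiplies the determinant \eqref{eq:delta} by a constant. So the action preserves $X_m$, by Proposition~\ref{prop:det}.

Finally, modulo $\Ker\nu$, an element of $\JJ^1\setminus J$ is $(b,1,1)$ with $b\in\OO_L^\times\setminus U_L^m$. At a point $x$ of the polydisc, $Z(x)=[e]\xi+Z(w)$ has absolute value $|\xi|$. So $Z(xb)-Z(x)=[b-1]Z(x)$ has absolute value $|\xi|^{Q^{v_L(b-1)}}>|\xi|^{Q^m}$, and $xb$ is not in the polydisc.
\end{proof}

\subsection{Reduction of the affinoids}
\begin{thm}\label{thm:red}
The component $X_m^0$ is $J$-stable, and its stabilizer in $\F_Q$ is $\epsilon(U_L^{m,1})$. The affinoid $U$ has a flat affine formal model with $J$-action, whose reduction is equivariantly the perfection of $X_m^0$.
\end{thm}
\begin{proof}
The point $\delta-t\in\widetilde{\wedge H}(S)$ is nonzero by Proposition~\ref{prop:det}. Write $\delta-t=c\Delta$, where $c$ is a constant and $\|\Delta\|=1$, both with compatible roots. Since $\Delta$ vanishes at the origin, $\overline\Delta$ is not constant. Hence there is no cancellation among the largest terms of
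\[
\log_\wedge\delta=\log_\wedge(\delta-t)=\sum_{i\in\Z}\pm\varpi^{-i}c^{q^i}\Delta^{q^i}.
\]
Let $|c|=|\varpi|^v$, where $v>0$. Proposition~\ref{prop:det} gives
\[
\min_i\,(q^iv-i)=\frac1{q-1}+\frac me .
\]
The left side is a strictly increasing function of $v$. For $v=q^r/(q-1)$ with $r\in\Z$, it equals $r+1/(q-1)$ and is attained at two consecutive indices. For all other $v$ it is attained once. So it is attained twice exactly when $e=1$. Thus, for some $i$ and nonzero constants $c_1,c_2$,
\[
z^Q-z-P=\begin{cases}c_1\overline\Delta^{q^i}&\text{if }e>1,\\ c_1\overline\Delta^{q^i}+c_2\overline\Delta^{q^{i+1}}&\text{if }e=1.\end{cases}
\]
If $e>1$, then $X_m$ is the zero set of $\overline\Delta$. If $e=1$, it is the disjoint union of $q$ nonempty level sets of $\overline\Delta$. In both cases Corollary~\ref{cor:comp} shows that the zero set of $\overline\Delta$ is $X_m^0$. Together with Lemma~\ref{lem:norm}, it also gives the stabilizer.

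Let $\mathcal X$ be the formal spectrum of the completion of $\varinjlim_iS/(\Delta^{q^{-i}})$. Each of these quotients is torsion free, since the Gauss norm is multiplicative and $\|\Delta\|=1$. So $\mathcal X$ is flat, and its reduction is the perfection of $X_m^0$. On flat complete $\OO_C$-algebras, $\mathcal X$ represents the locus $\delta=t$ in $\DD$. Hence its generic fibre is $U$, and $J=\GG^1\cap\Ker\nu$ acts on it. The action on the reduction is given by Proposition~\ref{prop:action}.
\end{proof}

\section{Proof of the main theorem}\label{sec:prf}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By \eqref{eq:beta}, $\theta=\psi_\lambda\circ\epsilon$ on $U_L^m$. If $a_\sigma=u\in U_L^m$, then $(1,u^{-1},\sigma)$ acts trivially on $X_m$. So for $u\in U_L^{m,1}$, the element $(1,1,\sigma)$ acts as $(1,u,1)$, that is, as translation by $-\epsilon(u)$.

Evaluation therefore identifies $V_\theta\otimes\theta$ with the subspace of $H_c^{n-1}(X_m^0)$ on which $\epsilon(U_L^{m,1})$ acts by $\psi_{-\lambda}$. By Theorem~\ref{thm:red}, the representation $H_c^{n-1}(X_m)$ of $\F_Q$ is induced from the representation $H_c^{n-1}(X_m^0)$ of $\epsilon(U_L^{m,1})$. So restriction to $X_m^0$ identifies $H_{-\lambda}$ with the same subspace. We obtain $J$-equivariant maps
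\begin{equation}\label{eq:V}
V_\theta\otimes\theta\cong H_{-\lambda}\hookrightarrow H_c^{n-1}(X_m^0).
\end{equation}

Let $(g,d)\in\J_{\GL}\times\J_D$. Any lift $(g,d,\sigma)\in J$ has $a_\sigma=u\in U_L^m$. It acts on $X_m$ as $(g,du)$, hence on $H_{-\lambda}$ as $\theta(u)\cdot(g,d)$. So $V_\theta\cong H_{-\lambda}$ as representations of $\J_{\GL}\times\J_D$. By Proposition~\ref{prop:coh}(i) and Corollary~\ref{cor:irr}, this is zero if $\lambda$ is not regular, and irreducible if it is. In the latter case $V_\theta$ is a finite-dimensional irreducible representation of $L^\times\J_{\GL}\times L^\times\J_D$, hence an outer tensor product of irreducible representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By the proof of (i), the groups $\J_+$ act on $\overline\pi_{\GL,\theta}$ and $\overline\pi_{D,\theta}$ by $\psi_\lambda\circ\epsilon$. Proposition~\ref{prop:ind} shows that $\pi_{\GL,\theta}$ and $\pi_{D,\theta}$ are irreducible, and that $\pi_{\GL,\theta}$ is supercuspidal. Also $\cInd\overline\pi_{\GL,\theta}^\vee=\pi_{\GL,\theta}^\vee$, since it is a nonzero subrepresentation.

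Replacing $\theta$ by $\theta\cdot(\chi\circ N_{L/K})$, with $\chi$ unramified, twists $\overline\pi_{\GL,\theta}$ by $\chi\circ\det$ and $\overline\pi_{D,\theta}$ by $\chi\circ\Nrd$, because $J\subset\GG^1$. Both correspondences commute with twisting. So we may assume that $\varpi$ acts trivially on $\overline\pi_{D,\theta}$. It then acts trivially on $\overline\pi_{\GL,\theta}$ too, since $(\varpi,\varpi,1)$ acts trivially on $X_m$.

Consider the representation $\Xi=\overline\pi_{\GL,\theta}^\vee\boxtimes\overline\pi_{D,\theta}\boxtimes\theta$ of $\JJ/\varpi^\Z$. Theorem~\ref{thm:Mieda} applies to $Y=X_m^0$, by Theorem~\ref{thm:red}, Proposition~\ref{prop:action} and Corollary~\ref{cor:irr}. With \eqref{eq:V} and Frobenius reciprocity, it gives
\[
\Xi|_{\JJ^1}\hookrightarrow\Ind_J^{\JJ^1}H_c^{n-1}(X_m^0)\hookrightarrow\HLT',\qquad\text{hence}\qquad \Xi\hookrightarrow\Ind_{\JJ^1}^{\JJ/\varpi^\Z}\HLT'.
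\]
By \eqref{eq:HLT}, the last space consists of the functions in $\HLT$ supported on the open subgroup $\GG^1\JJ/\varpi^\Z$. Frobenius reciprocity now gives a nonzero $\GG$-map
\[
\pi_{\GL,\theta}^\vee\boxtimes\pi_{D,\theta}\boxtimes\Ind_{W_L}^{W_K}\theta\longrightarrow\HLT .
\]
By Theorem~\ref{thm:NALT}, we get $\pi_{D,\theta}\cong\JL(\pi_{\GL,\theta})$ and a nonzero map $\Ind_{W_L}^{W_K}\theta\to\rec_K(\pi_{\GL,\theta})(\frac{1-n}2)$. Its target is irreducible and both sides have dimension $n$, so it is an isomorphism.
\end{proof}

\end{document}
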